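# A short proof of the quantitative local central limit theorem for random equations in nondivergence form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the quantitative local central limit theorem and the Green function estimate of Armstrong, Fehrman and Lin. It uses no earlier homogenization result; in particular, it does not use the theorem of Armstrong and Smart. Correctors are obtained from the convexity of the $L^d$ norm, and one explicit supersolution replaces the induction over time scales. The proof also reaches the endpoint $p=d$ of stochastic integrability.

## 1. Introduction

Let $d\ge2$, and let $A$ be a random field of symmetric matrices on $\mathbb R^d$ with $\lambda I\le A\le\Lambda I$, where $\lambda>0$. We assume that:

- $A$ is uniformly Hölder continuous;
- the law of $A$ is invariant under $\mathbb Z^d$-translations;
- the restrictions of $A$ to any two sets at distance at least $1$ are independent.

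Put $L=A:D^2$ and $H=\partial_t-L$. Let $P(t,x,y)$ be the fundamental solution of $H$, so that $P_tf(x)=\int P(t,x,y)f(y)\,dy$ is the bounded solution with initial datum $f$. For the constant matrix $\bar A$ below, put $\bar H=\partial_t-\bar A:D^2$, and let $\Gamma(t,x)$ be its heat kernel. We write $[f]_\sigma$ for the $\sigma$-Hölder seminorm on $\mathbb R^d$. Positive constants $c,C$ and exponents depend only on $(d,\lambda,\Lambda)$ unless stated otherwise.

**Theorem.** *There are $\gamma\in(0,1)$, $C<\infty$, a deterministic matrix $\lambda I\le\bar A\le\Lambda I$, and a random variable $\mathcal Y\ge1$ with*
$$\mathbb E\exp\big((\mathcal Y/C)^d\big)\le2$$
*such that the following holds almost surely. Let $R\ge\mathcal Y$, and let $v_0$ be measurable with*
$$|v_0(x)|\le MR^{-d}e^{-|x|^2/R^2}.\tag{1}$$

*(i) The limit $c[v_0]=\lim_{t\to\infty}\int P_tv_0$ exists, and for all $t\ge R^2$ and $x\in\mathbb R^d$,*
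$$|P_tv_0(x)-c[v_0]\Gamma(t,x)|\le CM\,(t/R^2)^{-\gamma}\,t^{-d/2}e^{-|x|^2/(Ct)}.$$

*(ii) For every $\sigma\in(0,1]$,*
$$\Big|c[v_0]-\int v_0\Big|\le C\big(M+R^{d+\sigma}[v_0]_\sigma\big)(\mathcal Y/R)^{\gamma\sigma}.$$

*(iii) For $y\in[-\frac12,\frac12]^d$, the limit $m(y)=\lim_{t\to\infty}\int P(t,x,y)\,dx$ exists and is positive. For all $t\ge\mathcal Y^2$ and $x\in\mathbb R^d$,*
$$|P(t,x,y)-m(y)\Gamma(t,x-y)|\le Cm(y)\,(t/\mathcal Y^2)^{-\gamma}\,t^{-d/2}e^{-|x-y|^2/(Ct)}.$$

Armstrong, Fehrman and Lin [AFL, Theorems 1.1 and 1.2] state these estimates with an integrability exponent $p<d$, and with $\gamma\to0$ as $p\to d$. To recover their form, take the scale $\mathcal Y_p=\mathcal Y^{d/p}\ge\mathcal Y$. It satisfies $\mathbb E\exp((\mathcal Y_p/C^{d/p})^p)\le2$, and $\mathcal Y/R\le R^{-(1-p/d)}$ for $R\ge\mathcal Y_p$.

One correction to their statement is needed. In [AFL], estimate (ii) is printed with the Hölder seminorm over $B_R$ only. Section 6 shows that this is false in general, and proves it when $v_0$ vanishes outside $B_R$.

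### Previous work

Qualitative homogenization is due to Papanicolaou and Varadhan [PV] and Yurinskiĭ [Y]. Armstrong and Smart [AS] proved an algebraic rate in all dimensions, also for fully nonlinear equations. They use convex envelopes and ideas from Monge–Ampère regularity theory. Their method also underlies the lattice results of [GPT] and the recent degenerate theory of [HM].

Escauriaza [Es] proved Gaussian bounds relative to an adjoint solution. On the lattice, Deuschel and Guo [DG] proved a qualitative local limit theorem. Guo and Tran [GTr] obtained heat kernel bounds and sharp homogenization rates for i.i.d. environments.

The only proof of the quantitative local limit theorem known to me is that of [AFL]. It starts from [AS] and derives error estimates for the Cauchy–Dirichlet problem, then for Hölder data, and then for the Cauchy problem. It concludes with an eight-step argument built on an induction over time scales, with separate bulk and tail estimates.

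### What is new

The proof below has two ingredients.

1. **A contraction in $L^d$** (Section 2). By adding a constant and a term $L\psi$, where $\psi$ is compactly supported in each cube of a coarser grid, one reduces the $L^d$ norm of a local random field by a fixed factor. This replaces [AS].
2. **A comparison estimate valid for all times** (Section 3). One explicit supersolution gives both the Gaussian upper bound and the homogenization error. This replaces the parabolic error estimates and the induction of [AFL].

Several ideas are borrowed. Compact support through sublinear absorption is the classical dead-core effect [D]. The contraction is in the spirit of the variational method for divergence form equations [AKM], and the passage to a minimal scale by concentration is standard [AS, AFL]. Lemma 5 is a perturbed test function [Ev] with a Bernstein-type quadratic term. From [AFL] come the definitions of $c[v_0]$ and $m$ as limiting masses, and the idea of bounding $m$ below by Harnack's inequality and (ii).

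### Classical tools

We use the following estimates.

- **ABP estimate** [GT, Theorem 9.1]. If $U\subset B_r$ is open, $u\in W^{2,d}_{\rm loc}(U)\cap C(\overline U)$ and $Lu\ge-|g|$, then $\sup_Uu\le\sup_{\partial U}u+Cr\|g\|_{L^d(U)}$.
- **Krylov–Safonov estimates** [KS], [GT, Corollary 9.24]. There is $\sigma_0\in(0,1)$ such that
$$[u]_{C^{\sigma_0}(B_2)}\le C\big(\|u\|_{L^\infty(B_3)}+\|Lu\|_{L^d(B_3)}\big).$$
If $Hv=0$ on $(s/2,s]\times\mathbb R^d$, then $[v(s)]_{\sigma_0}\le Cs^{-\sigma_0/2}\sup|v|$. The parabolic Harnack inequality of [KS] is needed only for (iii).
- **Sums of independent variables** [vBE, Ho]. If the $\xi_j$ are independent and centred and $1\le q\le2$, then $\mathbb E|\sum\xi_j|^q\le2\sum\mathbb E|\xi_j|^q$. The average of $n$ independent variables with values in $[0,a]$ exceeds its mean by $\eta$ with probability at most $e^{-2n\eta^2/a^2}$.

The Hölder continuity of $A$ is used only qualitatively, for the classical existence theory and comparison principles [GT, Chapters 6 and 9], [F, Chapters 1 and 2].

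## 2. Correctors

The first lemma is deterministic. It trades a rough function for a Hölder continuous one, at the cost of a compactly supported potential.

**Lemma 1.** *Let $g\in L^d(\mathbb R^d)$ vanish outside $B_1$. There are $\psi\in W^{2,d}(\mathbb R^d)$ and a function $h$, both vanishing outside $B_2$, such that*
$$L\psi=h-g,\qquad \|\psi\|_\infty+\|h\|_\infty+[h]_{\sigma_0/2}\le C\|g\|_{L^d}.$$
*They can be chosen as measurable functions of $(A|_{B_3},g)$.*

*Proof.* By homogeneity assume $\|g\|_{L^d}=1$. Let $\beta(z)=\mu\operatorname{sgn}(z)|z|^{1/2}$, with $\mu>0$ to be chosen, and solve
$$L\psi=\beta(\psi)-g\ \text{ in }B_3,\qquad\psi=0\ \text{ on }\partial B_3 .$$
A solution in $W^{2,d}(B_3)$ exists by Schauder's fixed point theorem. Indeed, $w\mapsto L^{-1}(\beta(w)-g)$ is continuous and compact on $C(\overline{B_3})$, and it preserves a large ball because $\beta$ is sublinear.

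Let $U\subset B_3$ be open and $w\in W^{2,d}(B_3)$. Since $\beta$ is increasing, ABP on $U\cap\{\psi>w\}$ gives
$$\sup_U(\psi-w)\le\sup_{\partial U}(\psi-w)_++C_*\big\|(Lw-\beta(w)+g)_+\big\|_{L^d(U)},\tag{2}$$
with $C_*$ independent of $\mu$. The same holds for $(-\psi,-g)$. Hence $\psi$ is unique and depends continuously on $(A,g)\in C(\overline{B_3})\times L^d$. Taking $w=0$ gives $|\psi|\le C_*$.

Now let $2\le|x_0|<3$ and $w=C_*|x-x_0|^4$. Choose $\mu=4(d+2)\Lambda C_*^{1/2}$, so that
$$Lw\le4(d+2)\Lambda C_*|x-x_0|^2=\beta(w).$$
On $U=B_1(x_0)\cap B_3$ we have $g=0$, and $|\psi|\le w$ on $\partial U$. By (2), $|\psi(x_0)|\le w(x_0)=0$. Thus $\psi$ vanishes outside $B_2$, and we extend it by zero. The Krylov–Safonov estimate gives $[\psi]_{\sigma_0}\le C$. Take $h=\beta(\psi)$. ∎

For $\ell\in\mathbb N$, an *$\ell$-cube* is a set $\ell(z+[0,1)^d)$ with $z\in\mathbb Z^d$. Call a random function $g$ *$\ell$-local* if:

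- it is bounded by a deterministic constant, the least of which we denote by $\|g\|_\infty$;
- on every $\ell$-cube it is, up to translation, the same measurable function of the restriction of $A$ to that cube.

The parity of $z$ splits the $\ell$-cubes into $2^d$ classes. Within each class, the restrictions of $g$ are independent and identically distributed. Write $\langle\cdot\rangle_Q$ for the average over $Q$, and put
$$\|g\|_*=\big(\mathbb E\langle|g|^d\rangle_{[0,\ell)^d}\big)^{1/d}.$$
An $\ell$-local function is also $K\ell$-local for every $K\in\mathbb N$, with the same norm.

**Lemma 2 (contraction).** *There are $K\in\mathbb N$ and $\theta\in(0,1)$ with the following property. For every $\ell$-local $g$ there are a number $a$ and a random $\psi\in W^{2,d}_{\rm loc}(\mathbb R^d)$ such that $g'=g-a+L\psi$ is $K\ell$-local and*
$$\|g'\|_*\le\theta\|g\|_*,\qquad|a|\le2\|g\|_*,\qquad\|g'\|_\infty+\ell^{-2}\|\psi\|_\infty\le C\|g\|_\infty .$$

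*Proof.* Let $a$ minimize $\|g-a\|_*$. Then $\|g-a\|_*\le\|g\|_*$, so $|a|\le2\|g\|_*$. Replace $g$ by $g-a$ and put $N=\|g\|_*$. By minimality, the function $g^\sharp=|g|^{d-2}g$ satisfies
$$\mathbb E\langle g^\sharp\rangle_{[0,\ell)^d}=0.\tag{3}$$

Let $K=k^2$ with $k$ a large integer. We perform the same construction in every $K\ell$-cube, rescaled to $Q=[-3,3)^d$. Apply Lemma 1 to $g\mathbf 1_{B_1}$, obtaining $\psi_0$ and $h$, and put $\psi=s\psi_0$ with $s\in(0,1]$. These functions have compact support in their cubes, so they fit together. Only the bound on $\|g'\|_*$ remains to be proved.

Let $Z=\|g\|_{L^d(Q)}$. Then $\mathbb EZ^d=6^dN^d$ and $\|L\psi_0\|_{L^d}\le CZ$. Since $d\ge2$, Taylor's formula gives
$$\int_Q|g+sL\psi_0|^d\le Z^d-ds\int_{B_1}|g|^d+ds\int_Qg^\sharp h+Cs^2Z^d.\tag{4}$$
For large $k$, the rescaled $\ell$-cubes contained in $B_1$ cover $B_{1/2}$. Therefore $\mathbb E\int_{B_1}|g|^d\ge cN^d$.

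The term containing $h$ is small because $h$ varies slowly while $g^\sharp$ averages out. Split $Q$ into $k^d$ equal cubes $Q_i$, each made of $k^d$ rescaled $\ell$-cubes. We have $|h|\le CZ$, and the oscillation of $h$ on $Q_i$ is at most $CZk^{-\sigma_0/2}$. Hence
$$\Big|\int_Qg^\sharp h\Big|\le Ck^{-\sigma_0/2}Z^d+CZ\,k^{-d}\sum_i|\langle g^\sharp\rangle_{Q_i}|.$$

Let $q=d/(d-1)\in(1,2]$. The averages of $g^\sharp$ over the $\ell$-cubes are centred by (3), and their $q$-th moments are at most $N^d$ by Jensen's inequality. The von Bahr–Esseen inequality, applied in each parity class, gives
$$\|\langle g^\sharp\rangle_{Q_i}\|_{L^q(\mathbb P)}\le Ck^{-d}(k^dN^d)^{1/q}=Ck^{-1}N^{d-1}.$$
By Hölder's inequality, $\mathbb E|\int_Qg^\sharp h|\le Ck^{-\sigma_0/2}N^d$. Taking expectations in (4), we obtain
$$\|g'\|_*^d\le\big(1-cs+Csk^{-\sigma_0/2}+Cs^2\big)N^d .$$
Choose $s$ small and $k$ large. ∎

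**Proposition 3.** *There are $\alpha\in(0,1]$, a deterministic symmetric matrix $\bar A$ with $|\bar A|\le C$, and a random variable $\mathcal X\ge1$ with $\mathbb E\exp((\mathcal X/C)^d)\le2$, such that the following holds. For every $r\ge\mathcal X$ there is a matrix-valued $\chi\in C^2(\overline{B_r})$ with*
$$-L\chi=A-\bar A,\qquad|\chi|\le Cr^2(\mathcal X/r)^\alpha\qquad\text{in }B_r.$$

*Proof.* It suffices to treat one entry $f=A_{ij}$ with $i\le j$, and then take the largest of the resulting scales.

Iterate Lemma 2, starting from the $1$-local function $f$. The constants $a_n$ that it produces satisfy $|a_n|\le C\theta^n$. Let $\bar f=\sum_{n\ge0}a_n$, and let $\Psi_n$ be the sum of the first $n$ potentials. Then $g_n=f-\bar f+L\Psi_n$ is $K^n$-local, and
$$\|g_n\|_*\le C\theta^n,\qquad\|g_n\|_\infty+\|\Psi_n\|_\infty\le C^{n+1}.$$

Let $T$ be a large multiple of $K$. For integers $\rho\ge1$ and $n\ge0$, put $r=\rho T^n$ and consider the event
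$$E_{\rho,n}=\big\{\langle|g_n|^d\rangle_{[-r,r)^d}>\|g_n\|_*^d+\theta^{nd}\big\}.$$
Each parity class has $(r/K^n)^d$ cubes in $[-r,r)^d$. For $T$ large enough, Hoeffding's inequality gives
$$\mathbb P[E_{\rho,n}]\le2^d\exp\big(-2\rho^d(T/K)^{nd}\theta^{2nd}C^{-2d(n+1)}\big)\le2^d\exp(-c\,2^n\rho^d).$$
Let $\mathcal X$ be the least $\rho$ for which none of the events $E_{\rho,n}$, $n\ge0$, occurs. Summing over $n$ gives $\mathbb P[\mathcal X>\rho]\le Ce^{-c\rho^d}$, and hence the moment bound.

For $r=\mathcal XT^n$, solve $-L\chi=f-\bar f$ in $B_r$ with zero boundary values. Since $L(\Psi_n-\chi)=g_n$, ABP gives
$$|\chi|\le2\|\Psi_n\|_\infty+Cr\|g_n\|_{L^d(B_r)}\le C\theta^nr^2,$$
again for $T$ large enough. This is the claim, with $\alpha$ defined by $T^{-\alpha}=\theta$. For other $r\ge\mathcal X$, restrict $\chi$ from the next larger radius of this form. ∎

We now pass to a single corrector defined on all of space-time:
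$$\phi(t,\cdot)=\int_0^tP_\tau(A-\bar A)\,d\tau .$$
It is a classical solution of $H\phi=A-\bar A$, and $|\phi|\le Ct$. Put
$$\kappa=\alpha/8,\qquad\varepsilon(t)=(\mathcal X^2/t)^\kappa .$$

**Corollary 4.** *For $t\ge\mathcal X^2$ and $x\in\mathbb R^d$, we have $|\phi(t,x)|\le C\varepsilon(t)^2(t+|x|^2)$.*

*Proof.* Fix $t$, and take $\chi$ from Proposition 3 with $r^2=t(t/\mathcal X^2)^{\alpha/4}\ge t$. Then $\sup|\chi|\le Cr^2(\mathcal X^2/t)^{\alpha/2}=C\varepsilon(t)^2t$, and $t/r^2=\varepsilon(t)^2$.

On $(0,t]\times B_r$ we have $H(\phi-\chi)=0$, while $(\tau,x)\mapsto|x|^2+2d\Lambda\tau$ is a supersolution. By comparison, entry by entry,
$$|(\phi-\chi)_{ij}(\tau,x)|\le\sup|\chi|+Ctr^{-2}(|x|^2+2d\Lambda\tau).$$
This proves the claim for $|x|\le r$. For $|x|>r$, use $|\phi|\le Ct\le Ctr^{-2}|x|^2$. ∎

In particular, $\bar A=\lim_{t\to\infty}t^{-1}\int_0^t(P_\tau A)(0)\,d\tau$. Thus $\lambda I\le\bar A\le\Lambda I$, and $\bar A$ is the usual homogenized matrix, namely half the asymptotic covariance of the diffusion generated by $L$.

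The rest of the proof is deterministic.

## 3. A comparison estimate valid for all times

For $b\ge2\Lambda$, let
$$G_b(t,x)=(4\pi bt)^{-d/2}e^{-|x|^2/(4bt)},\qquad J=1+|x|^2/t .$$
Constants may now depend on $b$. We will use only finitely many values of $b$, all determined by $\Lambda$.

We need the following elementary facts:

- $G_b(t)*G_b(s)=G_b(t+s)$;
- $G_b(t')\le CG_{2b}(t)$ for $t\le t'\le2t$, and $J^3G_b\le CG_{2b}$;
- $|D^k\Gamma|\le Ct^{-k/2}G_b$ for $0\le k\le4$.

The last bound, the mean value theorem and the inequality $|x-y|^2\ge\frac12|x|^2-|y|^2$ give, for $t/2\le\tau\le t$,
$$|\Gamma(\tau,x-y)-\Gamma(t,x)|\le C\Big(\frac{|y|}{\sqrt t}+\frac{t-\tau}t\Big)e^{|y|^2/(4bt)}\,G_{2b}(t,x).\tag{5}$$

**Lemma 5.** *Let $s\ge\mathcal X^2$, and let $u$ be smooth on $[s,\infty)\times\mathbb R^d$ with*
$$\bar Hu=0,\qquad|D^ku|\le Nt^{-k/2}G_b\quad(0\le k\le4).\tag{6}$$
*Then there is a $C^{1,2}$ function $\hat u$ on the same set with*
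$$|\hat u-u|\le CN\varepsilon(t)G_{2b},\qquad tH\hat u\ge-CN\varepsilon(t)G_{2b}.$$

*Proof.* Assume $N=1$, write $\varepsilon=\varepsilon(t)\le1$, and set
$$\hat u=u+\phi:D^2u-\omega|\phi|^2,\qquad\omega=\varepsilon^{-1}t^{-2}G_b,$$
where $|\phi|^2=\sum\phi_{ij}^2$. The last term makes a bound on $\nabla\phi$ unnecessary.

We have $Hu=-(A-\bar A):D^2u$ and $H\phi=A-\bar A$. The product rule $H(fg)=fHg+gHf-2A\nabla f\cdot\nabla g$ therefore gives
$$H\hat u=\phi:HD^2u-|\phi|^2H\omega-2\omega\,\phi:(A-\bar A)+2\sum_{i,j}A\nabla\phi_{ij}\cdot(\omega\nabla\phi_{ij}-\xi_{ij}),$$
where $\xi_{ij}=\nabla\partial_{ij}u-2\phi_{ij}\nabla\omega$. Completing the square shows that the last term is at least $-\Lambda\sum|\xi_{ij}|^2/(2\omega)$.

Since $\bar HD^2u=0$, we have $|HD^2u|\le C|D^4u|$. Also $|H\omega|+|\nabla\omega|^2/\omega\le CJ\omega/t$, and $|\phi|\le C\varepsilon^2tJ$ by Corollary 4. Hence
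$$\begin{aligned}-tH\hat u&\le C\Big(t|\phi||D^4u|+J\omega|\phi|^2+t\omega|\phi|+t|D^3u|^2/\omega\Big)\\&\le C\big(\varepsilon^2J+\varepsilon^3J^3+\varepsilon J+\varepsilon\big)G_b\le C\varepsilon G_{2b}.\end{aligned}$$
Likewise, $|\hat u-u|\le C(\varepsilon^2J+\varepsilon^3J^2)G_b\le C\varepsilon G_{2b}$. ∎

**Proposition 6.** *There is $C_b\ge1$ with the following property. Let $s\ge C_b\mathcal X^2$, let $u$ satisfy (6), and let $f$ be measurable with $|f-u(s)|\le\eta\,G_{2b}(s)$. Then*
$$|P_{t-s}f-u(t)|\le C\big(\eta+N\varepsilon(s)\big)G_{2b}(t)\qquad\text{for all }t\ge s .$$

*Proof.* Write $G=G_{2b}$. Direct computation gives
$$\frac{tHG}{G}=-\frac d2+\frac{|x|^2}{8bt}+\frac{\operatorname{tr}A}{4b}-\frac{Ax\cdot x}{16b^2t}\ge-\frac d2+\frac{|x|^2}{16bt}.$$
The right side is at least $3$ outside a region $|x|^2\le Ct$, and inside that region $\Gamma\ge cG$. So we can fix a constant $B$ such that
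$$tHG-\kappa G+\kappa B\,\Gamma\ge2G\qquad\text{everywhere.}$$

Let $\hat\Gamma$ be given by Lemma 5 applied to $\Gamma$. Put $q=(s/t)^\kappa$, so that $\varepsilon(t)=q\,\varepsilon(s)$, and define
$$W=qG+B(1-q)\hat\Gamma .$$
Then $W(s)=G(s)$ and $|W|\le CG$. If $C_b$ is large, then
$$tHW=q\big(tHG-\kappa G+\kappa B\hat\Gamma\big)+B(1-q)\,tH\hat\Gamma\ge q\big(2-C\varepsilon(s)\big)G\ge qG .$$

By Lemma 5, the bounded function $w=\hat u+(\eta+CN\varepsilon(s))W$ satisfies $Hw\ge0$ and $w(s)\ge f$. Hence
$$P_{t-s}f\le P_{t-s}w(s)\le w(t)\le u(t)+C\big(\eta+N\varepsilon(s)\big)G(t).$$
The same argument applies to $(-f,-u)$. ∎

## 4. Proof of (i) and (ii)

**Lemma 7.** *Let $s\ge C_{2b}\mathcal X^2$ and $\sigma\in(0,1]$. If $|f|\le G_b(s)$ and $[f]_\sigma\le s^{-(d+\sigma)/2}$, then for all $t\ge2s$,*
$$\Big|P_{t-s}f-\Gamma(t)\int f\Big|\le C\big(\varepsilon(s)^{\sigma/12}+(s/t)^{1/2}\big)G_{4b}(t).$$

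*Proof.* Let $\delta=\varepsilon(s)^{1/3}$. For $t\ge s$, put $\tau=t-s+\delta s\in[\delta t,t]$ and $u(t)=\Gamma(\tau)*f$. Then
$$|D^ku(t)|\le C\tau^{-k/2}G_b(t+\delta s)\le C(\delta t)^{-k/2}G_{2b}(t)\qquad(0\le k\le4).$$
So (6) holds with $2b$ in place of $b$ and $N=C\delta^{-2}$.

The difference $|f-u(s)|$ is at most $CG_{2b}(s)$. By Hölder continuity it is also at most $C\delta^{\sigma/2}s^{-d/2}$. The geometric mean of these bounds is $C\delta^{\sigma/4}G_{4b}(s)$. Proposition 6 now gives
$$|P_{t-s}f-u(t)|\le C\big(\delta^{\sigma/4}+\delta^{-2}\varepsilon(s)\big)G_{4b}(t)\le C\varepsilon(s)^{\sigma/12}G_{4b}(t).$$

Finally, for $t\ge2s$, integrate (5) against $|f(y)|\le G_b(s,y)$. This gives $|u(t)-\Gamma(t)\int f|\le C(s/t)^{1/2}G_{2b}(t)$. ∎

Fix $b=\max(2\Lambda,1)$. Let $R\ge C_0\mathcal X$, where $C_0\ge1$ is large enough for the applications of Proposition 6 and Lemma 7 below. The scale $\mathcal Y$ will be a constant multiple of $\mathcal X$ with $\mathcal Y\ge C_0\mathcal X$, fixed in Section 5.

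**Proof of (i).** Assume $M=1$, and put $v(t)=P_tv_0$ and $I(t)=\int v(t)$. By (1), $|v_0|\le CG_{2b}(R^2)$. Proposition 6 with $u=0$ and $s=R^2$ gives
$$|v(t)|\le CG_{2b}(t+R^2)\qquad(t\ge0).\tag{7}$$

Thus for $s\ge R^2$ we have $|v(s)|\le CG_{4b}(s)$. By Krylov–Safonov, also $[v(s)]_{\sigma_0}\le Cs^{-(d+\sigma_0)/2}$. Lemma 7, with $4b$ in place of $b$, yields
$$|v(t)-I(s)\Gamma(t)|\le C\big(\varepsilon(s)^{\sigma_0/12}+(s/t)^{1/2}\big)G_{16b}(t)\qquad(t\ge2s\ge2R^2).\tag{8}$$

Integrating in $x$ gives $\limsup_{t\to\infty}|I(t)-I(s)|\le C\varepsilon(s)^{\sigma_0/12}$. Since $\varepsilon(s)\to0$, the limit $c[v_0]$ exists, and
$$|c[v_0]-I(s)|\le C\varepsilon(s)^{\sigma_0/12}.$$
So (8) also holds with $c[v_0]$ in place of $I(s)$.

For $t\ge4R^2$, choose $s=R\sqrt t$. Then $s/t=(R^2/t)^{1/2}$ and $\varepsilon(s)\le(R^2/t)^{\kappa/2}$. This proves (i) with $\gamma=\kappa\sigma_0/24$. For $R^2\le t\le4R^2$, (i) follows directly from (7), which also gives $|c[v_0]|\le C$. ∎

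**Proof of (ii).** Let $S=M+R^{d+\sigma}[v_0]_\sigma$, which we may assume finite and positive. Apply Lemma 7 with $s=R^2$ and $f=v_0/(CS)$. Integrating in $x$ and letting $t\to\infty$ gives
$$\Big|c[v_0]-\int v_0\Big|\le CS\,\varepsilon(R^2)^{\sigma/12}\le CS\,(\mathcal X/R)^{\gamma\sigma}.\tag{9}$$
This implies (ii). ∎

## 5. Proof of (iii)

Let $R=C_1\mathcal X$ and $\zeta(x)=(1-|x|/R)_+$. By (9) with $\sigma=1$,
$$c[\zeta]\ge\int\zeta-CC_1^{-\gamma}R^d .$$
Fix $C_1\ge\max(C_0,\sqrt d)$ so large that $c[\zeta]\ge\frac12\int\zeta$. Note that $|y|\le R$.

Put $p(t,x)=P(t,x,y)$ and
$$p_0=\min_{|x-y|\le2R}p(2R^2,x)>0.$$
Extended by zero to $t\le0$, the function $p$ is a nonnegative solution away from the point $(0,y)$. A bounded number of applications of Harnack's inequality, in cylinders of size comparable to $R$ that avoid this point, gives $p\le Cp_0$ on the two sets
$$[0,R^2]\times\partial B_R(y)\qquad\text{and}\qquad\{R^2\}\times B_R(y).$$

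Outside $B_R(y)$, where $p$ vanishes initially, compare $p$ for $t\le R^2$ with the supersolution
$$Cp_0\exp\Big(-\frac{|x-y|^2}{4\Lambda(t+R^2)}\Big).$$
With $R'=(1+4\sqrt\Lambda)R$, we obtain for all $x$
$$p(R^2,x)\le Cp_0\,e^{-|x-y|^2/(8\Lambda R^2)}\le Cp_0\,e^{-|x|^2/R'^2}.$$
So $p(R^2,\cdot)$ satisfies (1) at scale $R'$ with $M=Cp_0R^d$. In particular, $m(y)=c[p(R^2,\cdot)]$ exists.

On the other hand, $p(2R^2,\cdot)\ge p_0\zeta$. Therefore $m(y)\ge p_0\,c[\zeta]\ge\frac12p_0\int\zeta>0$, and so $M\le Cm(y)$.

Set $\mathcal Y=2R'$. For $t\ge\mathcal Y^2$, estimate (i), as proved in Section 4 for all scales at least $C_0\mathcal X$, gives
$$|p(t,x)-m(y)\Gamma(t-R^2,x)|\le Cm(y)(t/R^2)^{-\gamma}t^{-d/2}e^{-|x|^2/(Ct)}.$$
By (5), both $\Gamma(t-R^2,x)$ and $\Gamma(t,x-y)$ lie within $CRt^{-1/2}G_{2b}(t,x)$ of $\Gamma(t,x)$. Since $\gamma\le\frac12$ and $|x|^2\ge\frac12|x-y|^2-R^2$, estimate (iii) follows.

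Finally, $\mathcal Y$ is a constant multiple of $\mathcal X$, so it has the required moment bound. The Theorem is proved. ∎

## 6. The seminorm in (ii)

**It cannot be restricted to $B_R$ in general.** Take the deterministic periodic field $A=aI$ with $1/a=1+\frac12\cos2\pi x_1$. It satisfies all our hypotheses. Since $\partial_t(v/a)=\Delta v$, the integral $\int v/a$ is conserved. Since $\int\Gamma(t)/a\to1$, part (i) gives $c[v_0]=\int v_0/a$.

Let $\eta$ be smooth, nonzero and supported in $B_2\setminus\overline{B_1}$, with $0\le\eta\le e^{-4}$. Then $v_0=R^{-d}\eta(x/R)\cos2\pi x_1$ satisfies (1) with $M=1$ and vanishes on $B_R$. However, as $R\to\infty$,
$$c[v_0]-\int v_0=\frac12\int R^{-d}\eta(x/R)\cos^2(2\pi x_1)\,dx\longrightarrow\frac14\int\eta>0 .$$

**It can be so restricted if $v_0$ vanishes outside $B_R$,** even if $v_0$ jumps across $\partial B_R$. Put
$$S=M+R^{d+\sigma}[v_0]_{C^\sigma(B_R)},\qquad\delta=(\mathcal Y/R)^{\gamma\sigma/2},\qquad\zeta=\Big(1-\frac{\big||x|-R\big|}{\delta R}\Big)_+ .$$
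Then $[(1-\zeta)v_0]_\sigma\le CS\delta^{-1}R^{-d-\sigma}$, so (ii) bounds the error for $(1-\zeta)v_0$ by $CS\delta$. The functional $c[\cdot]$ is linear and positive, so (ii) applied to $\zeta$ gives
$$|c[\zeta v_0]|+\int|\zeta v_0|\le MR^{-d}\Big(c[\zeta]+\int\zeta\Big)\le CM\delta .$$
Hence $|c[v_0]-\int v_0|\le CS(\mathcal Y/R)^{\gamma\sigma/2}$.
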